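\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\chark}{\operatorname{char}}
\newcommand{\qf}[1]{\langle #1\rangle}

\begin{document}

\title[The Euler characteristic of the variety of maximal tori]{A short proof that the $\A^1$-Euler characteristic of the variety of maximal tori is a unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ananyevskiy proved that the variety of maximal tori of a reductive group over any field has invertible $\A^1$-Euler characteristic. We give a short proof that uses no structure theory of real groups. The variety is rationally acyclic, and the Lefschetz formula for complex conjugation then forces every signature to be $1$. In a separate section we deduce that for split groups the Euler characteristic equals $1$, which is the strong form of Morel's conjecture.
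\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $V$ a smooth $k$-variety. Let $\Lambda=\Z$ or, if $\chark k=p>0$, possibly $\Lambda=\Z[1/p]$. If $\Sigma^\infty V_+$ is strongly dualizable in $\SH(k)$ with $\Lambda$-coefficients, the trace of its identity is the \emph{$\A^1$-Euler characteristic}
\[
\chi(V)\in\GW(k)\otimes\Lambda .
\]
Here we use Morel's identification of the endomorphisms of the unit with the Grothendieck--Witt ring (see \cite[Theorem 10.12]{BH}). Dualizability always holds in characteristic $0$ \cite{Ri}, and it holds after inverting $p$ in characteristic $p$ \cite{EK}.

We prove the main theorem of \cite{An} in its full generality.

\begin{thmA}
Let $G$ be a reductive group over a field $k$, let $T\subset G$ be a maximal torus, and let $N=N_G(T)$.
\begin{enumerate}
\item If $\chark k=0$, then $\chi(G/N)$ is a unit of $\GW(k)$.
\item If $\chark k=p>0$, then $\chi(G/N)$ is a unit of $\GW(k)[1/p]$.
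\item If $\chark k=p>0$ and $G/N$ is strongly dualizable in $\SH(k)$, then $\chi(G/N)$ is a unit of $\GW(k)$.
\end{enumerate}
\end{thmA}

\subsection*{Previous results}
For split $G$ over a perfect field, Levine \cite[Conjecture 2.1]{Le1} conjectured that $\chi(G/N)$ is a unit. He attributed to Morel the strong form $\chi(G/N)=1$, and proved cases of the conjecture for $\mathrm{GL}_n$ and $\mathrm{SL}_n$.

Ananyevskiy \cite{An} proved Theorem A in three steps.
\begin{itemize}
\item[(a)] He computes the rank from the Borel presentation of $H^*(G/B)$ and Chevalley's theorem on coinvariants.
\item[(b)] He computes the signature over $\R$ one $G(\R)$-orbit at a time. This is the longest step. It uses maximal compact subgroups, Mostow's retraction theorem, the conjugacy of maximally compact maximal tori, and Borel's theorem for compact groups.
\item[(c)] He passes to other fields by the classification of semisimple groups over real closed fields.
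\end{itemize}
Joshua and Pelaez \cite[Theorem 1.2]{JP} proved the strong form for split groups over perfect fields containing $\sqrt{-1}$, with $p$ inverted in characteristic $p$. They use additivity of the motivic trace and, following Brion and Peyre, the action of $T$ on $G/N$. They apply this to simplify Ananyevskiy's proof for split groups \cite[Corollary 1.3]{JP}. A computation after adjoining $\sqrt{-1}$ determines the rank, but does not by itself determine any signature.

\subsection*{What is new}
We show that the signatures need no separate study of $G$. Call $V$ \emph{acyclic} if $H^*(V_{\bar k},\Q_\ell)$ is $\Q_\ell$ in degree $0$ and vanishes in other degrees, for a fixed prime $\ell\ne\chark k$. Then \emph{every} acyclic smooth affine variety has invertible Euler characteristic (Proposition~\ref{unit}). This replaces (b) and (c) by an argument in which no algebraic group appears.

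The acyclicity of $G/N$ is known, and is the outcome of step (a). We reprove it in a few lines by parity and the classical fixed point count, without the Borel presentation. The whole proof treats split and non-split groups alike and does not use additivity of motivic traces.

We also remove the hypothesis $\sqrt{-1}\in k$ from the theorem of Joshua and Pelaez. To our knowledge this was open.

\begin{thmB}
If $T$ is split, then $\chi(G/N)=1$ in $\GW(k)$ when $\chark k=0$, and in $\GW(k)[1/p]$ when $\chark k=p>0$.
\end{thmB}

Theorem B is not used in the proof of Theorem A. We do not claim this equality for non-split groups.

\section{Standard tools}

We use five general facts, none of which concerns reductive groups. Write $e$ for the ordinary Euler characteristic, $\ell$-adic or topological.

\medskip\noindent
\textbf{(F1) Realization.}
\emph{The class $\chi(V)$ commutes with field extension, and its rank is $e(V_{\bar k})$. If $k=\R$, its signature is $e(V(\R))$.}

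Indeed, base change, $\ell$-adic realization \cite{Ay} and real realization are symmetric monoidal, so they preserve traces. On endomorphisms of the unit, the second induces the inclusion $\GW(\bar k)\otimes\Lambda=\Lambda\subset\Q_\ell$, and the third sends $\qf{-1}$ to $-1$. See \cite[Remarks 2.3]{Le2}.

\medskip\noindent
\textbf{(F2) Pfister's theorem.}
\emph{An element of $\GW(k)$ of rank $0$, whose signature is $0$ at every ordering of $k$, is nilpotent.}

See \cite[Chapter III, \S3]{MH}, noting that the rank $0$ ideal of $\GW(k)$ embeds in the Witt ring. Fields with no orderings are included, in any characteristic.

\medskip\noindent
\textbf{(F3) Torus fixed points} \cite{BB}.
\emph{If a torus acts on a smooth affine variety $V$ over an algebraically closed field with finitely many fixed points, then $e(V)$ is their number.}

The reason is that the rest of $V$ is a finite disjoint union of locally closed pieces $Y\times\Gm$ (Lemma~\ref{pieces} recalls the proof). The compactly supported Euler characteristic is additive and vanishes on such pieces. On $V$ it agrees with $e$, by Poincar\'e duality.

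\medskip\noindent
\textbf{(F4) The Lefschetz formula for conjugation.}
\emph{If $V$ is a smooth affine $\R$-variety and $\sigma$ is complex conjugation, then}
\[
e(V(\R))=\sum_i(-1)^i\operatorname{tr}\bigl(\sigma\mid H^i(V(\C),\Q)\bigr).
\]

Levine recalls this classical formula for proper varieties in \cite[Remarks 2.3]{Le2}, to compare rank and signature modulo $2$. Here is the proof in the affine case. Embed $V$ as a closed subvariety of $\A^n_\R$. The function $\rho=\sum|z_i|^2$ on $V(\C)$ is proper and $\sigma$-invariant. It is a real polynomial, so it has finitely many critical values \cite[Corollary 2.8]{Mi}. For large $r$, its gradient flow therefore gives an equivariant deformation retraction of $V(\C)$ onto the compact manifold with boundary $M=\{\rho\le r\}$. This retracts $V(\R)$ onto $M^\sigma$. Triangulate $M$ equivariantly \cite{Il}, and subdivide so that every $\sigma$-stable simplex is fixed pointwise. The trace of $\sigma$ on $i$-chains is then the number of $i$-simplices of $M^\sigma$. Take the alternating sum.

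\medskip\noindent
\textbf{(F5) Real embeddings.}
\emph{An ordered field $L$ that is finitely generated over $\Q$ admits a field embedding into $\R$} (not necessarily preserving the order).

Write $L=\Q(t_1,\dots,t_d)(y)$ with the $t_i$ algebraically independent. Scale $y$ so that its minimal polynomial $f(t,Y)$ lies in $\Q[t][Y]$. The system $f=0$, $\partial f/\partial Y\neq0$ has a solution in the real closure of $L$. By Tarski's principle \cite[\S5.2]{BCR} it has one in $\R$. By the implicit function theorem, $f(t',Y)$ has a real root $y'$ for all $t'$ in a nonempty open subset of $\R^d$. Choose such a $t'$ with algebraically independent coordinates, and send $(t,y)$ to $(t',y')$.

\section{Proof of Theorem A}

The variety $G/N$ is smooth and affine, since it is the quotient of the smooth affine variety $G/T$ by the free action of the finite \'etale group $N/T$.

\begin{proposition}\label{acyclic}
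The variety $G/N$ is acyclic.
\end{proposition}

\begin{proof}
We may assume $k=\bar k$. Choose a Borel subgroup $B\supset T$. The map $G/T\to G/B$ is a Zariski locally trivial bundle of affine spaces, and $G/B$ is paved by Bruhat cells. So $G/T$ has no odd cohomology. Pullback along the finite \'etale cover $G/T\to G/N$ is injective with $\Q_\ell$-coefficients, so $G/N$ has none either. Hence $\dim H^*(G/N,\Q_\ell)=e(G/N)$.

The torus $T$ fixes $gN$ if and only if $g^{-1}Tg\subset N$. Since $N^\circ=T$, this means $g\in N$. There is thus exactly one fixed point, and $e(G/N)=1$ by (F3).
\end{proof}

\begin{proposition}\label{unit}
Let $V$ be an acyclic smooth affine $k$-variety, dualizable with $\Lambda$-coefficients. Then $q=\chi(V)-1$ is nilpotent in $\GW(k)\otimes\Lambda$. In particular $\chi(V)$ is a unit.
\end{proposition}

\begin{proof}
By (F1), $q$ has rank $0$. If $\chark k=p>0$, then $k$ has no orderings and (F2) finishes the proof. (When $\Lambda=\Z[1/p]$, first multiply $q$ by a power of $p$.)

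Let $\chark k=0$. The variety $V$ descends to a finitely generated subfield. It remains acyclic there, because $\ell$-adic cohomology is invariant under extension of algebraically closed fields. So we may assume that $k$ is finitely generated.

Fix an ordering $<$ of $k$, and write $q=\sum_{i=1}^n\pm\qf{a_i}$. By (F5), the subfield $k(\sqrt{|a_1|},\dots,\sqrt{|a_n|})$ of the real closure of $(k,<)$ embeds in $\R$. The resulting embedding $k\to\R$ preserves the sign of each $a_i$. Using this embedding and (F1), we get
\[
\sgn_<(q)=\sgn(q_\R)=e(V(\R))-1 .
\]
By the comparison of \'etale and singular cohomology, $V(\C)$ has the rational cohomology of a point. So (F4) gives $e(V(\R))=1$. All signatures of $q$ therefore vanish, and $q$ is nilpotent by (F2).
\end{proof}

Theorem A follows by applying Proposition~\ref{unit} to $V=G/N$, with $\Lambda=\Z$ in cases (1) and (3) and $\Lambda=\Z[1/p]$ in case (2). \qed

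\section{Complement: the strong form for split groups}

As in \cite{JP}, we cut $G/N$ into pieces using the action of $T$. If $\sqrt{-1}\notin k$, then $\chi(\Gm)\ne0$, so the orbits of positive dimension cannot simply be discarded. We show that the one-dimensional orbits contribute $0$ in total. Over the prime field, the contribution of the larger orbits is zero or is detected by the signature.

We need the following standard lemma, whose proof is independent of the preceding sections. Orbits are taken over $\bar k$.

\begin{lemma}\label{pieces}
Let a split torus $T$ act on a reduced affine scheme $V$ of finite type over a perfect field. There is a chain of $T$-stable reduced closed subschemes $V=V_0\supset\dots\supset V_n=\emptyset$ such that each $V_i\setminus V_{i+1}$ has the form $Y\times\Gm^j$, with $Y$ smooth and connected and with orbits $\{y\}\times\Gm^j$.
\end{lemma}

\begin{proof}
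By Noetherian induction, it suffices to find one nonempty $T$-stable open subset of this form. The action grades $A=k[V]$ by the characters of $T$, and the minimal primes are homogeneous. After inverting a suitable homogeneous element, we may thus assume that $A$ is a domain.

Now invert a finite set of nonzero homogeneous generators of $A$. The degrees that occur then form a lattice, and each is the degree of a homogeneous unit. Choose such units $u_1,\dots,u_j$ whose degrees form a basis. Then $A=A_0[u_1^{\pm1},\dots,u_j^{\pm1}]$, and $T$ acts through a surjection $T\to\Gm^j$. Take for $Y$ the smooth locus of $\operatorname{Spec}A_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The split pair $(G,T)$ is defined over the prime field, so we may assume that $k$ is prime. Since $\GW(\F_2)=\Z$ and $\chi(G/N)$ has rank $1$, we may also assume $k\neq\F_2$.

Put $\epsilon=\qf{-1}$, so that $\epsilon^2=1$. By \cite[Proposition 2.4]{Le2}, $\chi$ is multiplicative on products, and
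\begin{equation}\label{add}
\chi(V)=\chi(V\setminus Z)+\epsilon^c\chi(Z)
\end{equation}
for a smooth closed subvariety $Z$ of pure codimension $c$ in a smooth variety $V$. Together with $\chi(\A^n)=1$, this gives
\[
\chi(\Gm)=1-\epsilon,\qquad \chi(\PP^1)=1+\epsilon,\qquad \chi(\PP^2)=2+\epsilon .
\]
View $X=G/N$ as the variety of maximal tori, on which $T$ acts by conjugation. Let $x_0=[T]$ be the unique fixed point.

\smallskip
\emph{Step 1: orbits of dimension at most one.}
For a positive root $\alpha$, let $S_\alpha$ be the largest subtorus of $\ker\alpha$. Let $X_\alpha\subset X$ be the variety of maximal tori of the centralizer $Z_G(S_\alpha)$.

A subtorus $S\subset T$ normalizes a maximal torus $T'$ if and only if $S\subset T'$, that is, $T'\subset Z_G(S)$. So $X_\alpha$ is the fixed set of $S_\alpha$, and it is closed. Two distinct $S_\alpha$ generate $T$, so the $X_\alpha$ meet pairwise only in $x_0$. Any other subtorus $S$ of codimension one has $Z_G(S)=T$ and fixes only $x_0$. Hence the union of the one-dimensional orbits is
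\[
\bigsqcup_{\alpha>0}\,(X_\alpha\setminus\{x_0\}).
\]

The adjoint group of $Z_G(S_\alpha)$ is $\mathrm{PGL}_2$. So $X_\alpha$ is the variety of unordered pairs of distinct points of $\PP^1$. This is the complement in $\operatorname{Sym}^2\PP^1=\PP^2$ of a conic isomorphic to $\PP^1$. By \eqref{add},
\[
\chi(X_\alpha\setminus\{x_0\})=(2+\epsilon)-\epsilon(1+\epsilon)-\epsilon^2=0 .
\]
The dimension of $X$ is the number of roots, which is even. Removing first $x_0$ and then the varieties $X_\alpha\setminus\{x_0\}$, we obtain
\[
\chi(X)=1+\chi(U),
\]
where $U$ is the open union of the orbits of dimension at least two.

\smallskip
\emph{Step 2: the remaining orbits.}
Apply Lemma~\ref{pieces} to $X$ and intersect the chain with $U$. The nonempty successive differences are exactly the pieces $Y\times\Gm^j$ with $j\ge2$. By repeated use of \eqref{add}, the class $\chi(U)$ lies in the ideal generated by
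\[
\delta=(1-\epsilon)^2=2-2\epsilon .
\]

\smallskip
\emph{Step 3: the prime fields.}
The two-square and four-square identities show, for $n=2$ and $n=4$, that $n\qf a=n$ in $\GW(k)$ whenever $a\neq0$ is a sum of $n$ squares. In $\F_p$, the element $-1$ is a sum of two squares. So $\delta=0$ and $\chi(X)=1$.

In $\Q$, every $a>0$ is a sum of four squares. Using $\qf a+\qf{-a}=1+\epsilon$, we find for $a>0$ that
\[
\delta\qf a=4\qf a-2(1+\epsilon)=\delta,\qquad \delta\qf{-a}=\epsilon\delta=-\delta .
\]
Thus $\delta\cdot\GW(\Q)=\Z\delta$, and $\chi(X)-1=m\delta$ for some integer $m$. This element has signature $4m$, and it is nilpotent by Propositions~\ref{acyclic} and~\ref{unit}. Hence $m=0$.
\end{proof}

If $k$ is perfect of characteristic $p$, the map $\GW(k)\to\GW(k)[1/p]$ is injective. Indeed, the torsion of $\GW(k)$ is $2$-primary, and $\GW(k)=\Z$ when $p=2$. So over a perfect field, which is the setting of Morel's conjecture, Theorem B holds in $\GW(k)$ whenever the integral Euler characteristic is defined.

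\end{document}
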